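\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ADE}{\tau_{\mathrm{ADE}}}
\newcommand{\AIE}{\tau_{\mathrm{AIE}}}
\newcommand{\AOE}{\tau_{\mathrm{AOE}}}
\newcommand{\INF}{\tau_{\mathrm{INF}}}
\newcommand{\UNI}{\tau_{\mathrm{UNI}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\title{Direct and Indirect Effects as Policy Effects\\ beyond Bernoulli Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li and Wager showed that, when treatments are assigned independently, the average direct and indirect effects add up to the marginal effect of raising all treatment probabilities. We remove the independence assumption. For every design and every interference network, we give a necessary and sufficient condition for this sum to be a policy effect, and we construct the policy explicitly under an overlap condition. In completely randomized and stratified trials on sparse networks, the two estimands are exactly the effects of treating one additional, suitably chosen unit on itself and on everyone else. In a balanced completely randomized trial with $n$ units and degrees at most $n^{2/3}/2$, the decomposition holds if and only if some two units can affect no common outcome. The exponent $2/3$ cannot be improved.
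\end{abstract}

\section{Introduction}

Without interference, the average treatment effect has two readings. It is an average of unit-level contrasts, and it is the rate at which the expected average outcome changes as treatment probabilities go up. The two agree in every design, because the expected outcome of a unit is linear in its own treatment probability.

This link is much less clear when one unit's treatment can affect another's outcome \citep{hudgens,aronow,loomba}. \citet[Theorem~1]{hlw} restored it for Bernoulli designs. They paired the average direct effect $\ADE$ with an average indirect effect $\AIE$, and proved that
\begin{equation}\label{eq:hlw}
\ADE+\AIE=\frac{d}{dt}\,E_{\pi+t\mathbf 1}\Big(\frac1n\sum_{j=1}^nY_j\Big)\Big|_{t=0}
\end{equation}
when units are treated independently with probabilities $\pi=(\pi_1,\dots,\pi_n)$. Their proof differentiates a product measure. Many experiments, however, fix the number of treated units, or randomize within strata, pairs or clusters. Both estimands are defined in such designs, but to our knowledge it has not been determined when their sum is the effect of a policy.

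There is a real obstacle. If exactly $k$ units are treated, then $\ADE+\AIE$ puts negative weight on assignments with $k-1$ treated units, and no policy can take probability away from an assignment that has none. With unrestricted interference, \eqref{eq:hlw} therefore has no analogue under complete randomization. On a network, on the other hand, a contrast at an assignment that never occurs may equal a contrast at one that does.

We determine when this is enough to recover the decomposition. Theorems~\ref{th:overlap} and~\ref{th:onemore} construct policies for which it holds exactly, in finite samples; the first contains \eqref{eq:hlw} as a special case. Theorem~\ref{th:general} characterizes all pairs of a design and a network for which some policy works. Theorem~\ref{th:cr} turns this characterization into a simple graph condition for completely randomized trials.

\section{Policy Effects under General Designs}\label{sec:main}

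A design is a distribution $P$ for the treatment vector $W\in\{0,1\}^n$. Potential outcomes are fixed numbers. We write $e_i$ for the $i$th coordinate vector, $|w|=\sum_iw_i$, and
\[
\Delta_if(w)=f(w_i=1;w_{-i})-f(w_i=0;w_{-i}).
\]

\begin{assumption}\label{as:net}
Each unit $j$ has a neighborhood $N_j\subseteq\{1,\dots,n\}$, with $j\in N_j$, such that its potential outcome $Y_j(w)\in\mathbb R$ depends on $w$ only through $w_{N_j}$.
\end{assumption}

The choice $N_j=\{1,\dots,n\}$ imposes no restriction and gives the setting of \citet{hlw}. We call the collection of neighborhoods the network. A set of units is \emph{covered} if it lies inside some $N_j$. Two distinct units are \emph{linked} if they form a covered set, that is, if they can affect a common outcome, and $B_i$ is the set of units linked to $i$. When the $N_j$ are the closed neighborhoods of a graph, linked units are those at distance at most two. The network has \emph{degree at most $d$} if every neighborhood has at most $d$ members and every unit belongs to at most $d$ neighborhoods.

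\begin{definition}[\citealp{hlw}]\label{def:effects}
The average direct, indirect and overall effects are
\[
\ADE=\frac1n\sum_{i=1}^nE\{\Delta_iY_i(W)\},\qquad
\AIE=\frac1n\sum_{i=1}^n\sum_{j\ne i}E\{\Delta_iY_j(W)\},\qquad
\AOE=\ADE+\AIE .
\]
\end{definition}

\begin{definition}\label{def:policy}
A policy is a family of designs $P_t$, $0\le t\le t_0$, that starts at $P_0=P$ and has a right derivative at $t=0$. With $\bar Y=n^{-1}\sum_jY_j$, its infinitesimal effect is
\[
\INF=\frac{d}{dt}\,E_{P_t}\{\bar Y(W)\}\Big|_{t=0+}.
\]
We say that \emph{the decomposition holds} for a design and a network if a single policy satisfies $\INF=\ADE+\AIE$ for all potential outcomes allowed by Assumption~\ref{as:net}.
\end{definition}

The policy may thus use the design and the network, but not the outcomes. Taking $Y_i(w)=w_i$ and all other outcomes zero shows that it must raise each $\pr(W_i=1)$ at unit rate, just as the policy in \eqref{eq:hlw} does.

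\begin{theorem}\label{th:overlap}
Under Assumption~\ref{as:net}, suppose that $q_i(W)=\pr(W_i=0\mid W_{B_i})>0$ almost surely, for every $i$. Consider the policy that draws $W$ from $P$ and then treats each untreated unit $i$ independently with probability $t/q_i(W)$. For this policy, $\INF=\ADE+\AIE$.
\end{theorem}

In a Bernoulli design $q_i=1-\pi_i$, the policy is the Bernoulli design with probabilities $\pi_i+t$, and we recover \eqref{eq:hlw}. With unrestricted interference, the theorem applies to every design whose support is closed under withdrawing treatments, however strong the dependence. It also applies to complete randomization whenever each unit is linked to fewer units than there are controls.

When the number of treated units is fixed, the natural marginal intervention is to treat exactly one more. A stratified design partitions the units into strata and, independently in each stratum $S$, leaves a uniformly chosen set of $c_S\ge1$ units untreated. Complete randomization is the case of one stratum.

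\begin{theorem}\label{th:onemore}
Under Assumption~\ref{as:net} and in a stratified design, suppose that every unit of every stratum $S$ is linked to fewer than $c_S/2$ units of $S$. Then there is a randomized rule that, given $W$, selects an untreated unit $I$, such that $I$ is marginally uniform on $\{1,\dots,n\}$ and, for all potential outcomes,
\[
\ADE=E\{Y_I(W+e_I)-Y_I(W)\},\qquad
\AIE=E\Big[\sum_{j\ne I}\{Y_j(W+e_I)-Y_j(W)\}\Big].
\]
In particular, the decomposition holds for the policy that treats $I$ with probability $nt$.
\end{theorem}

Here $\ADE$ is the expected gain of the additional recipient, and $\AIE$ is the expected total gain of everyone else. No limit is involved.

We now turn to necessary and sufficient conditions. Call $P$ \emph{optimal} for given potential outcomes if no design has a larger expected average outcome. At an optimal design, no policy has a positive effect. It turns out that this is the only constraint on $\AOE$.

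We also give a condition that can be read off the design. Let $P^j$ be the law of $W_{N_j}$, and consider the inequalities
\begin{equation}\label{eq:local}
\sum_{i\in N_j:\,x_i=1}P^j(x-e_i)\ \ge\sum_{i\in N_j:\,x_i=0}P^j(x+e_i)
\quad\text{for all $j$ and all $x\in\{0,1\}^{N_j}$ with $P^j(x)=0$.}
\end{equation}
A network is \emph{acyclic} if its neighborhoods can be ordered so that, after the first, each intersects the union of its predecessors inside a single predecessor. Unrestricted interference and interference within disjoint clusters are both acyclic.

\begin{theorem}\label{th:general}
Let Assumption~\ref{as:net} hold.
\begin{itemize}
\item[(a)] For every design and every network,
\begin{equation}\label{eq:minimax}
\min_{\text{policies}}\ \max_{Y}\,|\AOE-\INF|\;=\;\max\{\AOE:\ P\text{ is optimal for }Y\},
\end{equation}
where both maxima are over potential outcomes $Y$ with values in $[-1,1]$. Hence the decomposition holds if and only if $\AOE\le0$ whenever $P$ is optimal.
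\item[(b)] Condition \eqref{eq:local} is necessary for the decomposition. On a given network, it is sufficient for every design if and only if the network is acyclic.
\item[(c)] Deciding whether the decomposition holds is NP-hard, even if $|N_j|\le5$ for all $j$ and the design is given as a list of assignments with rational probabilities.
\end{itemize}
\end{theorem}

In the setting of \citet{hlw}, condition \eqref{eq:local} is therefore exactly what must replace the Bernoulli assumption. By part (c), no efficiently checkable condition can serve for all designs and networks, unless P${}={}$NP.

Under complete randomization, \eqref{eq:local} holds trivially if neighborhoods are small, yet the decomposition can still fail. The next result identifies the reason.

\begin{theorem}\label{th:cr}
Under Assumption~\ref{as:net}, let a uniformly chosen set of $k$ units be treated, $0<k<n$.
\begin{itemize}
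\item[(a)] The decomposition fails if every two units are linked, or if $|N_j|>n-k$ for some $j$.
\item[(b)] Suppose that the network has degree at most $d$, where $d\ge2$ and $2d^3\le\min(k,n-k)^2$. If $k\le n/2$, the decomposition holds if and only if there is an unlinked pair. If $k>n/2$, it holds if and only if, for every unit $i$, there is an unlinked pair not containing $i$.
\item[(c)] The decomposition holds if, for some $1\le r\le(n-k)/2$, there are $r$ disjoint unlinked pairs and $\max_j|N_j|<(n-k+1-r)\,n^{-1/(r+1)}$.
\end{itemize}
\end{theorem}

For interference on a graph and $k\le n/2$, part (b) says that the decomposition holds precisely when the diameter exceeds two. A single unlinked pair suffices, even if all the other pairs are linked.

Part (c) shows that nearly the same criterion governs much denser networks. Fix $\epsilon>0$, and let $k\le(1-\epsilon)n$ and $\max_j|N_j|\le(1-\epsilon)(n-k)$. For large $n$, the inequalities in (c) are met with $r=\lceil2\epsilon^{-1}\log n\rceil$. Setting aside a maximal collection of disjoint unlinked pairs, we see that the decomposition can fail only if all but $O(\log n)$ units are pairwise linked.

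\begin{remark}\label{rem:blind}
One might prefer a policy that ignores the other assignments and treats an untreated unit $i$ with probability $t/(1-\pi_i)$, where $\pi_i=\pr(W_i=1)<1$. This policy has $\INF=\AOE$ for all potential outcomes if and only if the treatments within each neighborhood are mutually independent. With unrestricted interference, it works for Bernoulli designs only.
\end{remark}

\section{Alternative Decompositions and Related Work}

The closest result to ours is the theorem of \citet{hlw}, which is a form of the formula of \citet{margulis} and \citet{russo} for product measures. \citet{park} extend it to estimands built from misspecified exposure mappings, and \citet{karwa} state it for their expected causal effects. Both of these versions assume independent assignment. \citet{savje} do consider complete and paired randomization, but their concern is estimation of the direct effect.

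One can also obtain an identity by changing the estimands. If the contrasts in Definition~\ref{def:effects} are replaced by $E(Y_j\mid W_i=1)-E(Y_j\mid W_i=0)$, in the spirit of \citet{hudgens}, the overall effect becomes $\sum_i\operatorname{cov}(W_i,\bar Y)/\{\pi_i(1-\pi_i)\}$. This is the derivative along an exponential tilt of the design, but under complete randomization it is identically zero.

\citet{loomba} observe that the contrast between completely randomized designs of consecutive sizes splits into a direct and an indirect part, and they call for further study of such decompositions. Those parts average over $W_{-i}$ given $W_i=0$, so they differ from $\ADE$ and $\AIE$. Theorem~\ref{th:onemore} keeps the estimands and changes how the additional unit is chosen. Appendix~\ref{sec:approx} bounds the error made by choosing it uniformly.

Theorem~\ref{th:general} draws on the theory of distributions with given marginals. Part (a) is linear programming duality, applied to the nonnegative functions that describe faces of marginal polytopes in log-linear models \citep{eriksson}. Sufficiency in part (b) uses the gluing argument of \citet{vorobev}, and the converse uses the description of acyclic hypergraphs in \citet{beeri}. Part (c) is a reduction from the problem studied by \citet{pitowsky}.

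\section{Designs and Networks}\label{sec:examples}

We apply the results to three common settings. The calculations are in Appendix~\ref{sec:proofs}.

\begin{example}\label{ex:twostage}
Let each neighborhood be the unit's own cluster, of size $m$. Suppose that a cluster receives $s$ treatments with probability $p_s$ and allocates them uniformly at random; different clusters may be dependent. With $p_{-1}=p_{m+1}=0$, the decomposition holds if and only if
\begin{equation}\label{eq:twostage}
(m-s+1)\,p_{s-1}\ge(s+1)\,p_{s+1}\quad\text{for all }0\le s\le m\text{ with }p_s=0.
\end{equation}
In particular, pure control clusters are required. The condition holds for the two-stage design in Example~3 of \citet{hlw}, where $p_1=1-p_0\in(0,1)$, although their theorem does not apply to that design. Under cluster randomization, where $p_m=1-p_0\in(0,1)$, it fails for $m\ge3$, and it holds for $m=2$ exactly when $p_2\le1/2$.
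\end{example}

\begin{example}\label{ex:pairs}
In a matched-pair design on any network, the decomposition holds if and only if no unit is linked to its partner. Matching two neighbors, or two units with a common neighbor, destroys it. The strict inequality in Theorem~\ref{th:onemore} therefore cannot be relaxed in general.
\end{example}

\begin{example}\label{ex:cr}
Consider complete randomization with $k=\lfloor n/2\rfloor$. For $d\ge10$, the decomposition holds on every network of degree at most $d$ as soon as
\[
n>d^2-d+1 .
\]
This is exact: if $d-1$ is a prime power, it fails on a network with $n=d^2-d+1$. Random networks tolerate slightly larger degrees. On an Erd\H{o}s--R\'enyi graph with edge probability $(c\,n^{-1}\log n)^{1/2}$, the probability that the decomposition holds tends to one if $c<2$ and to zero if $c>2$.

The degree bounds in Theorem~\ref{th:cr} are also needed. For even $n$, part (b) applies when $d\le n^{2/3}/2$, whereas the decomposition fails on some networks that have an unlinked pair and degree $\{1+o(1)\}n^{2/3}$. For each even $r$, it fails on some networks with $r$ disjoint unlinked pairs and degree $\{1+o(1)\}n^{1-1/(r+2)}$, to be compared with the exponent $1-1/(r+1)$ in part (c).
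\end{example}

\section{Discussion}

The policy interpretation of $\ADE+\AIE$ does not require independent assignment. What can break it is a hard constraint in the design that the outcomes are able to detect. A single outcome can detect that two matched units are never both untreated. By contrast, if every pair of units is linked, the average outcome can be a quadratic function of the number treated, even though each outcome sees only a few units. Theorem~\ref{th:cr} shows that, in a balanced trial with degrees up to $n^{2/3}/2$, this is the only way the decomposition can fail.

The results have limits. Our exact policies require a known network, although neighborhoods that are too large are harmless as long as the hypotheses hold for them. The policies in Theorems~\ref{th:overlap} and~\ref{th:onemore} only add treatments, whereas those in Theorems~\ref{th:general} and~\ref{th:cr} may also move treatments between units. Outside the range of Theorem~\ref{th:cr}(b), parts (a) and (c) do not decide every network. For the remaining ones we have only the general criterion of Theorem~\ref{th:general}(a), with no combinatorial form of it. Finally, we have not addressed how precisely the effects can be estimated.

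\appendix

\section{Approximate Decomposition}\label{sec:approx}

In a completely randomized trial, let $\UNI$ be the expected change in $\sum_jY_j$ when one more unit, chosen uniformly among the controls, is treated. This rule needs no knowledge of the network. It does not give an exact decomposition under interference, but it gives an accurate one even on networks where no exact policy exists.

\begin{theorem}\label{th:approx}
Under Assumption~\ref{as:net} and complete randomization with $0<k<n$ treated units, suppose that $|N_j|\le d\le n$ and $|Y_j(w)|\le1$ for all $j$ and $w$. Then
\[
|\ADE+\AIE-\UNI|\le\frac{2d(n+2)}{(n-k+1)(n-d+1)} .
\]
\end{theorem}

If $k/n$ and $d/n$ are bounded away from one, the error is $O(d/n)$. This is the same order as in the comparison of sampling with and without replacement by \citet{diaconis}.

\section{Proofs}\label{sec:proofs}

Let $\cF$ be the linear span of the monomials $\prod_{i\in A}w_i$ over covered sets $A$, including the empty set. These are exactly the functions that can arise as $\bar Y$. If $A$ is not covered, then $(\prod_{i\in A}\Delta_i)f=0$ for every $f\in\cF$. Define
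\[
\tau(f)=\sum_{i=1}^nE\{\Delta_if(W)\},\qquad
\cC=\{f\in\cF:\ f\ge0,\ f=0\text{ on the support of }P\},
\]
so that $\AOE=\tau(\bar Y)$. A \emph{witness} is an $f\in\cC$ with $\tau(f)<0$. For a signed measure $\mu$ we write $\mu(f)=\sum_w\mu(w)f(w)$.

\subsection{Proof of Theorem \ref{th:overlap} and Remark \ref{rem:blind}}

The policy is well defined for small $t$, and it adds two or more treatments with probability $O(t^2)$. Hence
\[
\INF=\sum_{i=1}^nE\Big\{\frac{1-W_i}{q_i(W)}\,\Delta_i\bar Y(W)\Big\}.
\]
The function $\Delta_iY_j$ is zero if $i\notin N_j$, and otherwise depends only on coordinates in $N_j\setminus\{i\}\subseteq B_i$. Conditioning on $W_{B_i}$ shows that the $i$th term equals $E\{\Delta_i\bar Y(W)\}$, which proves the theorem.

For the policy of the remark, the same expansion gives
\[
\AOE-\INF=\sum_{i=1}^n\frac{E\{(W_i-\pi_i)\Delta_i\bar Y(W)\}}{1-\pi_i}.
\]
The constants and the functions $f_A=\prod_{i\in A}(w_i-\pi_i)$, with $A$ nonempty and covered, span $\cF$. At $\bar Y=f_A$ the right side is $E\{f_A(W)\}\sum_{i\in A}(1-\pi_i)^{-1}$. All these quantities vanish if and only if the treatments within each $N_j$ are mutually independent. \qed

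\subsection{Proof of Theorem \ref{th:onemore}}

Let $Z$ be a set of $c_S+1$ units in a stratum $S$. Each $i\in Z$ is unlinked to at least $c_S-(c_S-1)/2=|Z|/2$ other members of $Z$. Join two copies of $Z$ along the unlinked pairs. This bipartite graph satisfies Hall's condition: a nonempty set has at least $|Z|/2$ neighbors, and a set of size greater than $|Z|/2$ is adjacent to every vertex on the other side. So there is a permutation $\sigma_Z$ of $Z$ with $\sigma_Z(i)\notin B_i\cup\{i\}$ for all $i\in Z$.

Draw $W'$ from $P$ and, independently, a uniform unit $I$. If $W'_I=0$, set $W=W'$. Otherwise let $Z$ consist of $I$ and the controls of $W'$ in the stratum of $I$, and set
\[
W=W'-e_I+e_{\sigma_Z(I)}.
\]
In both cases $W_I=0$, and $W$ agrees with $W'$ on $B_I$.

We claim that $W$ has law $P$. The number treated in $S$ is fixed, so each event $\{I\in S,\,W'_I=x\}$ is independent of $W'$. Given such an event with $x=0$, the claim is immediate. Given one with $x=1$, the pair $(Z,I)$ is uniform over all pairs with $I\in Z\subseteq S$ and $|Z|=c_S+1$, independently of the other strata. The same is then true of $(Z,\sigma_Z(I))$. The controls of $W$ in $S$ form the set $Z\setminus\{\sigma_Z(I)\}$, which is therefore uniform. This proves the claim.

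The required rule is the conditional law of $I$ given $W$. Indeed,
\[
Y_j(W+e_I)-Y_j(W)=\Delta_IY_j(W)=\Delta_IY_j(W')
\]
for every $j$, and $I$ is uniform and independent of $W'$. Taking $j=I$ gives $\ADE$, and summing over $j\ne I$ gives $\AIE$. \qed

\subsection{Proof of Theorem \ref{th:general}}

\emph{Part (a).} The derivative at zero of a policy is a signed measure $\mu$ of total mass zero that is nonnegative off the support of $P$. Conversely, any such $\mu$ is the derivative of the policy $P+t\mu$. These measures form the cone $\mathcal T$ generated by the differences of point masses $\delta_{w'}-\delta_w$ with $P(w)>0$. The functions $\bar Y$ arising from outcomes in $[-1,1]$ form a polytope $\mathcal K=-\mathcal K$. By symmetry and linear programming duality,
\[
\min_{\mu\in\mathcal T}\max_{f\in\mathcal K}|\tau(f)-\mu(f)|
=\max_{f\in\mathcal K}\inf_{\mu\in\mathcal T}\{\tau(f)-\mu(f)\}.
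\]
The infimum is $\tau(f)$ if every point of the support maximizes $f$, and is $-\infty$ otherwise. This is \eqref{eq:minimax}. Rescaling and replacing $f$ by $\max f-f$ gives the form used below:
\begin{equation}\label{eq:witness}
\text{the decomposition holds if and only if there is no witness.}
\end{equation}

\emph{Part (b).} If $P^j(x)=0$, then $f=1\{w_{N_j}=x\}$ belongs to $\cC$, and $\tau(f)$ is the left side of \eqref{eq:local} minus the right side. So \eqref{eq:local} is necessary.

Suppose that \eqref{eq:local} holds and the network is acyclic. Let $\mu$ be the signed measure with $\mu(f)=\tau(f)$ for all functions $f$; its total mass is zero. By the previous paragraph, for some $t_0>0$ the marginal of $P+t_0\mu$ on every $N_j$ is a probability distribution. Visit the neighborhoods in the order given by acyclicity. In each, draw the treatments not yet drawn from their conditional law under this marginal, given those already drawn. The latter lie in one earlier neighborhood, so by induction they have the correct joint law. We obtain a design $Q$ with the same neighborhood marginals as $P+t_0\mu$. The policy $P+(t/t_0)(Q-P)$ then has $\INF=\mu(\bar Y)=\AOE$.

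For the converse, we use the following result of \citet{beeri}: a network is acyclic if and only if every set of pairwise linked units is covered and the graph of linked pairs has no chordless cycle of length at least four. For each kind of violation we find a nonnegative $f\in\cF$ such that
\begin{itemize}
\item[(i)] every pattern on every $N_j$ extends to a zero of $f$;
\item[(ii)] some zero $w^*$ of $f$ has $\sum_i\Delta_if(w^*)<0$.
\end{itemize}
A design whose support is the zero set of $f$ satisfies \eqref{eq:local} vacuously, by (i). If it puts enough mass on $w^*$, then $f$ is a witness, by (ii).

First let $A$ be a minimal set that is pairwise linked but not covered. It has at least three members, say $1,2,3\in A$, and all its proper subsets are covered. Take
\[
f=1\{w_A=0\}+1\{w_A=e_1+e_2+e_3\}.
\]
The coefficients of $\prod_{i\in A}w_i$ in the two terms cancel, so $f\in\cF$. Each $N_j$ omits some $i\in A$, and $f$ cannot be positive at two assignments that differ only at $i$. This gives (i). At $w^*=e_1$ the sum in (ii) is $-1$.

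Next let $1,\dots,m$ be a chordless cycle with $m\ge4$, and take
\[
f=\sum_{l=1}^{m-1}(w_l-w_{l+1})^2-(w_1-w_m)^2 .
\]
This function is in $\cF$, is nonnegative, and vanishes when the sequence $w_1,\dots,w_m$ changes value at most once. Each $N_j$ meets the cycle within a single edge, and all four patterns on an edge occur in such sequences. This gives (i). At $w^*=(1,\dots,1)$ the sum in (ii) is $-2(m-2)$.

\emph{Part (c).} The following problem is NP-hard \citep{pitowsky}. Given rational numbers $c_A$ for the subsets $A\subseteq\{1,\dots,m\}$ of size one or two, decide whether some distribution on $\{0,1\}^m$ has $E(\prod_{i\in A}X_i)=c_A$ for all these $A$.

Given an instance, take core units $1,\dots,m$, two further units $a,b$, and an auxiliary unit $j_A$ for each $A$. Put $N_{j_A}=A\cup\{a,b,j_A\}$, and $N_j=\{j\}$ for all other units. Let $H=\{x\in\{0,1\}^m:|x|\le2\}$. Solving a triangular system gives a signed measure $\nu$ on $H$ with total mass one and moments $c_A$. Let $\lambda$ be a positive rational multiple of counting measure on $H$ such that $\lambda+\nu>0$ on $H$. Define a design in which auxiliary units are never treated, $(w_a,w_b)=(0,1)$ never occurs, and, up to a common normalizing constant, the core treatments $x$ have weights
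\[
\lambda+\nu\ \text{ if }(w_a,w_b)=(0,0),\qquad \lambda\ \text{ if }(w_a,w_b)=(1,0)\text{ or }(1,1).
\]
This construction takes polynomial time.

Let $f\in\cC$. Setting its auxiliary arguments to zero keeps it in $\cC$ and removes only nonnegative terms from $\tau(f)$. In looking for a witness, we may thus assume that $f$ does not depend on these arguments. For fixed $(w_a,w_b)$ it is a polynomial of degree at most two in $x$, and such a polynomial is zero if it vanishes on $H$. Hence $f=(1-w_a)w_b\,g(x)$, with $g$ nonnegative and of degree at most two. Conversely, each such function is in $\cC$. We have
\[
\tau(f)=E\{(1-W_a)g\}-E(W_b\,g)\ \propto\ (\lambda+\nu)(g)-\lambda(g)=\nu(g).
\]
By \eqref{eq:witness}, the decomposition holds if and only if $\nu(g)\ge0$ for all such $g$. By the separating hyperplane theorem, this holds if and only if the $c_A$ are the moments of a distribution. \qed

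\subsection{Proof of Theorem \ref{th:cr}}

Let $\Omega_l=\{w:|w|=l\}$, and let $V_l$ be the mean of $f$ over $\Omega_l$. Separating untreated from treated units gives
\begin{equation}\label{eq:levels}
\tau(f)=(n-k)(V_{k+1}-V_k)+k(V_k-V_{k-1}).
\end{equation}
For $f\in\cC$ this reduces to $(n-k)V_{k+1}-kV_{k-1}$.

\emph{Part (a).} If all pairs are linked, take $f=(|w|-k)(|w|-k-1)$. If a covered set $A$ has $n-k+1$ members, take $f=\prod_{i\in A}(1-w_i)$. In both cases $f\in\cC$, $V_{k+1}=0$ and $V_{k-1}>0$, so $f$ is a witness.

\emph{Part (b).} Let $m=\min(k,n-k)$. The hypotheses give $m\ge4$ and $m>d$. We repeatedly use the following fact.
\begin{itemize}
\item[($*$)] Given units $u,v$, possibly equal, and a set $Z$ of at least $m-1$ other units, there are distinct $a,b\in Z$ such that $\Delta_a\Delta_bf$ depends on neither $w_u$ nor $w_v$, for all $f\in\cF$.
\end{itemize}
It suffices that neither $\{a,b,u\}$ nor $\{a,b,v\}$ be covered. The number of pairs that violate this is at most
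\[
2d\binom{d-1}{2}=d^3\Big(1-\frac1d\Big)\Big(1-\frac2d\Big)
<\frac{m^2}{2}\Big(1-\frac1m\Big)\Big(1-\frac2m\Big)=\binom{m-1}{2},
\]
which proves ($*$).

Suppose that units 1 and 2 are unlinked, and let $f\in\cC$. For every $z\in\{0,1\}^{n-2}$,
\begin{equation}\label{eq:square}
f(0,0,z)+f(1,1,z)=f(1,0,z)+f(0,1,z).
\end{equation}
If $|z|=k-1$, the right side is zero, so both nonnegative terms on the left are zero. Thus
\begin{equation}\label{eq:zeros}
f(w)=0\quad\text{if}\quad
\begin{cases}w_1=w_2=0\text{ and }|w|\in\{k-1,k\},\quad\text{or}\\ w_1=w_2=1\text{ and }|w|\in\{k,k+1\}.\end{cases}
\end{equation}
Consider the four sets just below and just above these zeros,
\[
L_x=\{w\in\Omega_{k-2+x}:w_1=w_2=x\},\qquad U_x=\{w\in\Omega_{k+1+x}:w_1=w_2=x\}\qquad(x=0,1).
\]
We show that $f$ takes a single value on their union. Call a unit $a\ge3$ eligible at $w\in L_x$ if $w_a=0$, and eligible at $w\in U_x$ if $w_a=1$. Each such $w$ has at least $m$ eligible units. By \eqref{eq:zeros},
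\begin{equation}\label{eq:second}
f(w)=\Delta_a\Delta_bf(w)\quad\text{for any two distinct units $a,b$ eligible at $w$,}
\end{equation}
because the other three terms of the second difference vanish.

Let $w$ and $w'$ belong to the same one of the four sets and differ by exchanging the treatments of units $u$ and $v$. They share at least $m-1$ eligible units. Choosing $a,b$ among these by ($*$), we get $f(w)=f(w')$ from \eqref{eq:second}. Exchanges connect each set, so $f$ is constant on each.

Now let $w\in L_x$ and let $u$ be eligible at $w$. Choose $a,b$ by ($*$), with $v=u$, among the other eligible units. Then \eqref{eq:second} gives $f(w)=f(w+e_a+e_b+e_u)$, and the latter point is in $U_x$. Finally, for $w\in L_0$, choose eligible $a,b$ by ($*$) with $(u,v)=(1,2)$. Then $f(w)=f(w+e_a+e_b+e_1+e_2)$, and the latter point is in $U_1$. So the four constants have a common value $\gamma\ge0$.

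By \eqref{eq:square} and \eqref{eq:zeros}, the average of $f$ over the exchange of units 1 and 2 equals $\gamma(2-w_1-w_2)/2$ on $\Omega_{k+1}$, and $\gamma(w_1+w_2)/2$ on $\Omega_{k-1}$. Therefore $V_{k+1}=\gamma(n-k-1)/n$ and $V_{k-1}=\gamma(k-1)/n$, and
\begin{equation}\label{eq:gamma}
\tau(f)=\frac{\gamma}{n}\{(n-k)(n-k-1)-k(k-1)\}=\frac{\gamma\,(n-1)(n-2k)}{n}.
\end{equation}
If $k\le n/2$, there is no witness. Together with part (a), this settles that case.

Let $k>n/2$. Suppose that, for some $i$, all pairs not containing $i$ are linked. Put $s=|w|-w_i$ and $f=(s-k)(s-k+1)$. Then $f\in\cC$, $V_{k+1}=2(n-k-1)/n$ and $V_{k-1}=2(k-1)/n$. So \eqref{eq:gamma} holds with $\gamma=2$, and $f$ is a witness.

Otherwise, label an unlinked pair $\{1,2\}$, and choose unlinked pairs $A_1\not\ni1$ and $A_2\not\ni2$. Since $n-k+2\ge6$, some $w\in L_0$ is zero on $A_1\cup A_2$. Let $f\in\cC$. Applying \eqref{eq:zeros} to the pairs $A_1$ and $A_2$ gives $f(w+e_1)=f(w+e_2)=0$. Then \eqref{eq:square} gives $\gamma=f(w)=0$, so there is no witness.

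\emph{Part (c).} We show that every $f\in\cC$ vanishes on $\Omega_{k-1}$, so that $\tau(f)\ge0$. Write $w=(x,z)$, where $x$ holds the treatments of the $r$ pairs. For $J\subseteq\{1,\dots,r\}$, let $f_J(z)$ be the value of $f$ when the pairs in $J$ are fully treated and the other pairs are untreated. Say that $J$ is compatible with $y\in\{0,1,2\}^r$ if $y_l\in\{1,2\}$ for $l\in J$ and $y_l\in\{0,1\}$ for $l\notin J$. Applying \eqref{eq:square} in each pair with $y_l=1$ gives
\begin{equation}\label{eq:pairs}
\sum_{x\text{ with pair totals }y}f(x,z)=\sum_{J\text{ compatible with }y}f_J(z).
\end{equation}
All terms are nonnegative. For fixed $J$, the sum $\sum_ly_l$ takes exactly the values $|J|,\dots,|J|+r$ over compatible $y$. Since $f=0$ on $\Omega_k$, it follows that
\[
f_J(z)=0\quad\text{for}\quad k-|J|-r\le|z|\le k-|J|.
\]

Now let $|z|=k-|J|-r-1$. Then $z$ has at least $M=n-k+1-r\ge r+1$ zeros. With $d=\max_j|N_j|<M$, the number of covered sets of size $r+1$ is at most
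\[
n\binom{d}{r+1}\le n\Big(\frac dM\Big)^{r+1}\binom{M}{r+1}<\binom{M}{r+1}.
\]
So the zeros of $z$ include an uncovered set $A$ of size $r+1$. In the expansion of $(\prod_{i\in A}\Delta_i)f_J(z)=0$, every term other than $\pm f_J(z)$ is already known to vanish. Hence $f_J(z)=0$ as well. The right side of \eqref{eq:pairs} is now zero whenever $\sum_ly_l+|z|=k-1$, as required. \qed

\subsection{Proof of Theorem \ref{th:approx}}

With $f=\bar Y$ we have $\UNI=n(V_{k+1}-V_k)$, so \eqref{eq:levels} gives
\[
\AOE-\UNI=-k(V_{k+1}-2V_k+V_{k-1}).
\]
Enlarge each $N_j$ to exactly $d$ units. When $l$ units are treated, a given pattern on $N_j$ with $x$ ones and $y=d-x$ zeros has probability $p_l=(l)_x(n-l)_y/(n)_d$, in falling factorial notation. Put $K=k+1$, $L=n-k+1$ and $M=n+2$. Let $p^*=(K)_x(L)_y/(M)_d$, which is also a distribution on patterns, and let $c=(M)_d/(n)_d=M(M-1)/\{(M-d)(M-d-1)\}$. Then
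\[
p_{k+1}-2p_k+p_{k-1}
=c\,p^*\Big\{\frac{(L-y)_2}{(L)_2}-2\frac{(K-x)(L-y)}{KL}+\frac{(K-x)_2}{(K)_2}\Big\}
\le c\,p^*\Big(\frac xK-\frac yL\Big)^2,
\]
because $(L-y)_2/(L)_2\le(1-y/L)^2$ for $0\le y\le L$, and likewise for $K$. Under $p^*$, the count $x$ is hypergeometric, so $x/K-y/L$ has mean zero and variance $d(M-d)/\{KL(M-1)\}$. The left side sums to zero over patterns. The sum of its absolute values is therefore twice the sum of its positive parts, and is at most $2dM/\{KL(M-d-1)\}$. As $|Y_j|\le1$, this also bounds $|V_{k+1}-2V_k+V_{k-1}|$. Multiplying by $k<K$ completes the proof. \qed

\subsection{Derivations for Example \ref{ex:twostage}}

The network is acyclic, so Theorem~\ref{th:general}(b) applies. A pattern with $s$ treated units has probability $p_s/\binom ms$. Multiplying \eqref{eq:local} by $\binom ms$ gives \eqref{eq:twostage}. If $p_0=0$, the condition fails one step below the smallest count that has positive probability. The claims on cluster randomization follow by taking $s=m-1$.

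\subsection{Derivations for Example \ref{ex:pairs}}

If no unit is linked to its partner, Theorem~\ref{th:onemore} applies with $c_S=1$. If partners $a$ and $b$ are linked, then $f=(1-w_a)(1-w_b)$ is in $\cC$ and has $\tau(f)=-1$.

\subsection{Derivations for Example \ref{ex:cr}}

A unit is linked to at most $d(d-1)$ others, so $n>d^2-d+1$ forces an unlinked pair. It also gives $k^2>d^2(d-1)^2/4\ge2d^3$ when $d\ge10$, and Theorem~\ref{th:cr}(b) applies.

With probability tending to one, the random graph has degrees $O\{(n\log n)^{1/2}\}$, and its diameter is two if $c>2$ and exceeds two if $c<2$ \citep{bollobas}. Theorem~\ref{th:cr}(b) again gives the result.

For the counterexamples, take the points of the projective space of dimension $D$ over the field with $q$ elements. There are $(q^{D+1}-1)/(q-1)$ points and as many hyperplanes. Their incidence graph is regular of degree $d=(q^D-1)/(q-1)$, so it has a perfect matching. Let $N_j$ be the hyperplane matched to point $j$, and add $r$ isolated units with $N_j=\{j\}$. As $q\to\infty$, the network has degree $d\sim n^{1-1/D}$ and contains $r$ disjoint unlinked pairs. Any $D$ points lie in a hyperplane. So, if $s$ is the number of treated points, every polynomial in $s$ of degree at most $D$ belongs to $\cF$.

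With $D=2$ and $r=0$, we have $d=q+1$ and $n=d^2-d+1$, and all pairs are linked. The decomposition fails by Theorem~\ref{th:cr}(a).

With $D=3$, $r=1$ and $q$ a power of two, $n=2k$ is even. The function $f=(s-k)(s-k+1)(n-1-s)$ is in $\cC$, and has $V_{k+1}=2(k-1)(k-2)/n$ and $V_{k-1}=2(k-1)(k+1)/n$. Hence $\tau(f)=-3(k-1)<0$.

With $r$ even and $D=r+2$, take $f=\prod_{l=k-r}^{k+1}(s-l)$. Its roots are an even number of consecutive integers, so it is nonnegative at all integers. It vanishes on $\Omega_k$ and $\Omega_{k+1}$, and it is positive at the assignments in $\Omega_{k-1}$ that treat all the isolated units. It is therefore a witness.

\end{document}
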